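\documentclass[12pt]{amsart}

\usepackage{amssymb}
\usepackage{times}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Hq}{\mathbb{H}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\qi}{\mathbf{i}}
\newcommand{\qj}{\mathbf{j}}
\newcommand{\qk}{\mathbf{k}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\Aut}{Aut}

\begin{document}

\title[Quaternionic Feynman Graphs Modulo Three]{Orthogonal--Symplectic
Duality and Quaternionic Feynman Graphs Modulo Three}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of the theorem of Mulase and Waldron that expands
real, complex and quaternionic self-adjoint matrix integrals in graphs on
orientable and non-orientable surfaces. The difficulty in this theorem is
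to find the weight of a quaternionic graph, and especially its sign. The
weight is an integer. Its square is the weight of the same graph for real
$4\times4$ matrices, because $\Hq\otimes\Hq\cong M_4(\R)$. It is congruent
to $1$ modulo $3$, because the three imaginary units can be permuted
cyclically. These two facts determine it. The argument needs no induction
and no moves on graphs, and it gives the duality between the Gaussian
Orthogonal and Symplectic Ensembles graph by graph.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The aim of this paper is to show that the graphical expansion of
quaternionic matrix integrals follows from the real one by a congruence
modulo three.

Hermitian matrix integrals are generating functions for graphs on oriented
surfaces~\cite{tH,BIZ}, and real symmetric ones also count graphs on
non-orientable surfaces~\cite{GHJ}. Mulase and Waldron
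\cite[Theorem~3.1]{MW} found a single formula covering the Gaussian
Orthogonal, Unitary and Symplectic Ensembles (GOE, GUE and GSE). For
$N\times N$ quaternionic self-adjoint matrices it can be written
\begin{multline}\label{eq:intro}
\log\frac{\int dX\,\exp\big(-N\tr X^2+\sum_j\frac{2Nt_j}{j}\tr X^j\big)}
{\int dX\,\exp\big(-N\tr X^2\big)}\\
=\sum_{\Gamma}\frac{(-2N)^{\chi(S_\Gamma)}}{|\Aut\Gamma|}
\prod_j t_j^{v^{(j)}_\Gamma},
\end{multline}
where $\Gamma$ runs over connected graphs that decompose a closed surface
$S_\Gamma$ into cells. The GOE gives the same series with $N$ in place of
$-2N$.

Every graph-by-graph proof starts from Wick's formula. For the GSE this
attaches to a graph with $v$ vertices, $e$ edges and $f$ faces the weight
$N^f\mu$, where $\mu$ is a signed count of the labelings of the edges by
$1,\qi,\qj,\qk$. The problem is to show that
\begin{equation}\label{eq:goal}
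\mu=(-2)^{f+e-v}.
\end{equation}

Several solutions are known. Mulase and Waldron prove that $\mu$ is
invariant under edge contraction, invoke the connectivity of triangulations
under flips~\cite{H}, and compute $\mu$ on a standard graph of each
topological type. Mulase and Yu~\cite{MY} extend their expansion to
finite-dimensional von Neumann algebras. Bryc and Pierce~\cite{BP} give an
elementary induction with separate surgeries for an edge between two
vertices, an untwisted loop and a twisted loop, following the faces through
each. Snyder~\cite{S} evaluates the equivalent state sum of a triangulated
surface up to sign by counting indices. He then finds the sign by
subdividing the triangulation and cutting along a maximal family of
disjoint M\"obius strips. Other authors obtain the sign from parity lemmas
for pairings~\cite{R,KM}, or by changing one edge at a time and tracking
how index cycles split and merge~\cite{AH}. Finally, one can pass to
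eigenvalues, derive the loop equations, and use their symmetry and the
uniqueness of their solution~\cite{CPZ}, \cite[Section~6]{F}. This last
route compares the total GOE and GSE sums rather than single graphs, and
the GOE and GUE expansions must still be supplied.

We replace these arguments by two observations:
\begin{equation}\label{eq:two}
\mu^2=4^{f+e-v},\qquad \mu\equiv1\pmod 3 .
\end{equation}
The first is the GOE index count at $N=4$. The second holds because
$\qi\mapsto\qj\mapsto\qk\mapsto\qi$ permutes the labelings and fixes only
one. Since $-2\equiv1\pmod3$, they give~\eqref{eq:goal}. The graph is never
altered, and no sign is followed around a face.

The setting is not new. Labelings by units come from~\cite{MW}, and weights
attached to a general algebra from~\cite{MY} and lattice topological field
theory. The multiplicativity of such weights, the index count for matrix
algebras and the count of orientations that we use for the GUE all have
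counterparts in~\cite{S}. The isomorphism $\Hq\otimes\Hq\cong M_4(\R)$ is
classical, and the link between central simple real algebras and invertible
state sums is known; see~\cite{T}. Our contribution is the derivation
of~\eqref{eq:goal} from~\eqref{eq:two}. We have not met the use of this
congruence elsewhere. The proof below quotes only Wick's formula and the
fact that a closed orientable surface has even Euler characteristic.

Section~\ref{sec:matrix} defines the integrals and computes their
propagator. Section~\ref{sec:graphs} states and proves the theorem for all
three ensembles. Section~\ref{sec:examples} checks some small cases,
Section~\ref{sec:duality} deduces the duality, and
Section~\ref{sec:conclusions} concludes.

\section{Matrix Integrals}\label{sec:matrix}

Let $\F$ be $\R$, $\C$ or $\Hq$, and let $\beta=1$, $2$ or $4$ be its real
dimension. All vector spaces, bases and tensor products are taken over
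$\R$. Write $X^*$ for the conjugate transpose of $X\in M_N(\F)$. The form
$\re\tr XY^*$ is the Euclidean inner product on $M_N(\F)$, and $*$ is an
isometry. If $X=X^*$, then every $\tr X^j$ is real.

Let $\langle\,\cdot\,\rangle$ be the average over self-adjoint matrices
with density proportional to $\exp(-\frac14\tr X^2)$. We study
\[
Z^{(\beta)}(t,N)=
\Big\langle\exp\Big(\sum_{j\ge1}\frac{t_j}{2j}\tr X^j\Big)\Big\rangle,
\]
by which we mean the formal series
\begin{equation}\label{eq:Z}
Z^{(\beta)}(t,N)=\sum_{m}\Big\langle\prod_j(\tr X^j)^{m_j}\Big\rangle
\prod_j\frac{t_j^{m_j}}{(2j)^{m_j}\,m_j!}\,.
\end{equation}
Here $m=(m_1,m_2,\dots)$ runs over finitely supported sequences of
non-negative integers. This is the asymptotic expansion considered
in~\cite{MW}. Indeed, truncate the potential at $t_{2n}$ with
$\re t_{2n}<0$. The Taylor expansion in $t_1,\dots,t_{2n-1}$ may be taken
under the integral. So may the asymptotic expansion of its coefficients in
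$t_{2n}$, because $|e^z-\sum_{k<r}z^k/k!|\le|z|^r/r!$ for $\re z\le0$.

Let $B$ be an orthonormal basis of $M_N(\F)$. The tensor
$\sum_{x\in B}x\otimes x$ does not depend on $B$, and hence neither does
$\sum_{x\in B}x\otimes x^*$. If $Y$ is a standard Gaussian vector in
$M_N(\F)$, its orthogonal projection $\frac12(Y+Y^*)$ is a standard
Gaussian vector in the self-adjoint subspace. Thus $X$ has the law of
$(Y+Y^*)/\sqrt2$. Since $B^*$ is also an orthonormal basis, the propagator
is
\begin{equation}\label{eq:prop}
\langle X\otimes X\rangle
=\frac12\sum_{x\in B}(x+x^*)\otimes(x+x^*)
=\sum_{x\in B}x\otimes x^*+\sum_{x\in B}x\otimes x .
\end{equation}

We use Wick's formula in the following form. If $L$ is a real multilinear
form, then $\langle L(X,\dots,X)\rangle$ is the sum, over all pairings of
the arguments of $L$, of the number obtained by inserting
$\langle X\otimes X\rangle$ into each pair.

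\section{Graphical Expansion}\label{sec:graphs}

A \emph{M\"obius graph} $\Gamma$ is a graph without isolated vertices,
drawn as the $1$-skeleton of a cell decomposition of a closed surface
$S_\Gamma$. The surface need not be orientable. We thicken the vertices to
discs and the edges to ribbons, so that the faces correspond to the
boundary circles. Let $v,e,f$ be the numbers of vertices, edges and faces,
let $\chi=\chi(S_\Gamma)=v-e+f$, and let $v^{(j)}_\Gamma$ be the number of
$j$-valent vertices.

A \emph{flag} is one of the two sides of a half-edge. Flags are paired in
three ways: across a half-edge, along the rim of a disc between consecutive
half-edges, and along a side of a ribbon. These pairings determine
$\Gamma$, and an isomorphism is a bijection of flags that respects them.
Thus $\Aut\Gamma$ is the automorphism group of the cell complex $S_\Gamma$,
with reversals of orientation allowed, as in~\cite{MW}.

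Let $\mathfrak G$ be the set of isomorphism classes of connected M\"obius
graphs. For $\Gamma\in\mathfrak G$ put
\[
\Sigma=\begin{cases}
0& S_\Gamma\text{ orientable},\\
1& S_\Gamma\text{ non-orientable, }\chi\text{ odd},\\
2& S_\Gamma\text{ non-orientable, }\chi\text{ even}.
\end{cases}
\]

\begin{theorem}[Mulase--Waldron]\label{thm:main}
For $\beta=1,2,4$ and all $N\ge1$,
\begin{equation}\label{eq:main}
\log Z^{(\beta)}(t,N)=\sum_{\Gamma\in\mathfrak G}
\frac{c_\beta(\Gamma)\,N^{f}}{|\Aut\Gamma|}\prod_jt_j^{v^{(j)}_\Gamma}
\;\in\big(\mathbb Q[N]\big)[[t_1,t_2,\dots]],
\end{equation}
where, with the convention $0^0=1$,
\[
c_\beta(\Gamma)=(-4+6\beta-\beta^2)^{1-\frac12\Sigma-\frac12\chi}\,
(2-\beta)^{\Sigma}\,\beta^{f-1}.
\]
\end{theorem}

\noindent\emph{Remark.} Let $o(\Gamma)$ be the number of orientations of
$S_\Gamma$, which is $2$ or $0$ for connected $\Gamma$. The values of
$-4+6\beta-\beta^2$ at $\beta=1,2,4$ are $1,4,4$. Moreover
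$\Sigma\equiv\chi\equiv f+e-v\pmod2$. Substitution gives
\begin{equation}\label{eq:c}
c_1(\Gamma)=1,\qquad c_2(\Gamma)=2^{e-v}\,o(\Gamma),\qquad
c_4(\Gamma)=(-2)^{f+e-v}.
\end{equation}
We use~\eqref{eq:c} to define $c_\beta$ for disconnected graphs as well. It
is then multiplicative over components.

\medskip

We first set up the Feynman rules. Fix $m$. For each $j$ take $m_j$
oriented discs, each with $j$ half-edges numbered in the direction of its
orientation. A \emph{gluing} $G$ pairs off all the half-edges and joins
each pair by a ribbon in one of the two possible ways. The ribbon is
\emph{untwisted} if it is compatible with the orientations at its ends, and
\emph{twisted} otherwise. Each gluing is a M\"obius graph, possibly
disconnected.

Let $A$ be a finite-dimensional real algebra with an anti-involution $*$
and a trace $\tau$ such that $\tau(xy^*)$ is an inner product. Our examples
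are $M_n(\F)$ with $\tau=\re\tr$, including $\F$ itself, and their tensor
products. Choose an orthonormal basis $B$ of $A$. A \emph{labeling} of $G$
assigns an element $x\in B$ to each edge. We write $x$ and $x^*$ on the two
halves of an untwisted edge, and $x$ on both halves of a twisted edge.
Define
\begin{equation}\label{eq:W}
W_G(A)=\sum_{\text{labelings}}\ \prod_{\text{vertices}}
\tau(x_1x_2\cdots x_j),
\end{equation}
where $x_1,\dots,x_j$ are the elements written around the vertex, in order.
Each edge inserts one of the symmetric tensors $\sum_{x\in B}x\otimes x^*$
and $\sum_{x\in B}x\otimes x$ into a multilinear form. Hence $W_G(A)$
depends neither on $B$ nor on which half of an edge receives the star.

\begin{lemma}\label{lem:rules}
For every gluing $G$,
\begin{equation}\label{eq:rules}
W_G(A\otimes A')=W_G(A)\,W_G(A'),\qquad W_G\big(M_n(\R)\big)=n^f.
\end{equation}
Moreover,
\begin{equation}\label{eq:moments}
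\Big\langle\prod_j(\tr X^j)^{m_j}\Big\rangle=\sum_G N^f\,W_G(\F).
\end{equation}
\end{lemma}

\begin{proof}
In the basis $\{x\otimes x'\}$ of $A\otimes A'$, a labeling is a pair of
labelings and each term of~\eqref{eq:W} factors. This is the first
identity.

For $M_n(\R)$ use the matrix units $E_{ab}$, with $E_{ab}^*=E_{ba}$. A
labeling then puts an index on each of the two sides of every ribbon,
twisted or not. The trace $\tr(E_{a_1b_1}\cdots E_{a_jb_j})$ is $1$ if
$b_1=a_2,\dots,b_j=a_1$, and $0$ otherwise. So a labeling contributes $1$
if the index is constant along every boundary circle, and $0$ otherwise.
The total is $n^f$.

By Wick's formula and~\eqref{eq:prop}, the left side of~\eqref{eq:moments}
equals $\sum_GW_G(M_N(\F))$. Now apply~\eqref{eq:rules} to
$M_N(\F)=M_N(\R)\otimes\F$.
\end{proof}

The next lemma is the heart of the proof.

\begin{lemma}\label{lem:weights}
For every gluing $G$ we have $W_G(\F)=c_\beta(G)$.
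\end{lemma}

\begin{proof}
\emph{The real case.} There is one labeling, and it contributes $1$.

\smallskip
\emph{The complex case.} Take $B=\{1,\qi\}$, and at each vertex write
\[
\re(x_1\cdots x_j)=\tfrac12(x_1\cdots x_j+\bar x_1\cdots\bar x_j).
\]
Then $2^vW_G(\C)$ is a sum over the set $U$ of vertices at which the
conjugate term is taken. For fixed $U$ the sum over labelings factors over
the edges. Reverse the orientations of the discs in $U$. An edge that is
now untwisted gives $\sum x\bar x=2$, and an edge that is now twisted gives
$\sum x^2=\sum\bar x^2=0$. The sets $U$ that leave no twisted edge
correspond to the orientations of the surface. Hence
$W_G(\C)=2^{e-v}o(G)$.

\smallskip
\emph{The quaternionic case.} Take $B=\{1,\qi,\qj,\qk\}$ and put
$\mu=W_G(\Hq)$. Every term of~\eqref{eq:W} is $0$ or $\pm1$, so $\mu$ is an
integer.

Define an algebra homomorphism
\[
\Phi:\Hq\otimes\Hq\longrightarrow\operatorname{End}_\R(\Hq)=M_4(\R),
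\qquad \Phi(p\otimes q)\,x=p\,x\,\bar q .
\]
Since $\re$ is cyclic, the transpose of $\Phi(p\otimes q)$ is
$\Phi(\bar p\otimes\bar q)$. Since $\sum_{x\in B}x\,\bar q\,\bar x=4\re q$,
its trace is $\sum_{x\in B}\re(p\,x\,\bar q\,\bar x)=4\re p\,\re q$. Thus
$\Phi$ respects $*$ and $\tau$ if we give $M_4(\R)$ the trace $\frac14\tr$.
It is therefore an isometry between spaces of dimension $16$, and so an
isomorphism. The orthonormal basis for $\frac14\tr$ is $\{2E_{ab}\}$, so
the change from $\tr$ to $\frac14\tr$ gives a factor $4$ at each edge and
$\frac14$ at each vertex. By~\eqref{eq:rules},
\begin{equation}\label{eq:square}
\mu^2=W_G(\Hq\otimes\Hq)=4^{e-v}\cdot4^f .
\end{equation}

The automorphism $\qi\mapsto\qj\mapsto\qk\mapsto\qi$ of $\Hq$ preserves
$B$, conjugation and the real part. It therefore permutes the labelings of
$G$ without changing their contributions to~\eqref{eq:W}. The labeling by
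all $1$'s contributes $1$, and every other labeling lies in an orbit of
size three. Hence
\begin{equation}\label{eq:cong}
\mu\equiv1\pmod3 .
\end{equation}

As $\mu$ is an integer, \eqref{eq:square} shows that $f+e-v\ge0$ and
$\mu=\pm(-2)^{f+e-v}$. The right side is congruent to $\pm1$ modulo $3$, so
\eqref{eq:cong} selects the upper sign.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Only the usual count of symmetries remains. Fix $m$, and let $K$ be the
group that rotates and reflects the discs and permutes discs of equal
valence. It consists of all permutations of the flags that respect the
first two pairings, and its order is $\prod_j(2j)^{m_j}m_j!$. A gluing is a
choice of the third pairing, so the isomorphisms between two gluings are
the elements of $K$ that carry one to the other. Hence each M\"obius graph
$\Gamma$ with $v_\Gamma^{(j)}=m_j$ for all $j$ arises from exactly
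$|K|/|\Aut\Gamma|$ gluings. By~\eqref{eq:Z}, \eqref{eq:moments} and
Lemma~\ref{lem:weights},
\[
Z^{(\beta)}(t,N)=\sum_{\Gamma}\frac{c_\beta(\Gamma)\,N^f}{|\Aut\Gamma|}
\prod_jt_j^{v_\Gamma^{(j)}},
\]
summed over all M\"obius graphs up to isomorphism, the empty one included.
The numerator and the monomial are multiplicative over components. A graph
made of $n_i$ copies of distinct connected graphs $\Gamma_i$ has
$\prod_in_i!\,|\Aut\Gamma_i|^{n_i}$ automorphisms. The sum is therefore the
exponential of its connected part, which is~\eqref{eq:main}.
\end{proof}

\section{Examples}\label{sec:examples}

The table lists some graphs with one vertex. The second column is the word
read around the vertex, and $\mu$ is the sum of its real part as the
letters run over $1,\qi,\qj,\qk$.
\[
\begin{array}{l|c|c|c|c}
\text{surface}&\text{word}&e&f&\mu\\ \hline
\text{sphere}&x\bar x&1&2&4\\
\text{projective plane}&xx&1&1&1-3=-2\\
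\text{torus}&xy\bar x\bar y&2&1&10-6=4\\
\text{Klein bottle}&xxyy&2&1&(1-3)^2=4\\
\text{torus with a cross-cap}&xy\bar x\bar y zz&3&1&4\,(1-3)=-8
\end{array}
\]
In the last row, for instance, \eqref{eq:square} leaves the two values
$\pm8$, and only $-8$ is congruent to $1$ modulo $3$.

To check the normalization, take a single $4$-valent vertex. Of its twelve
gluings, two have three faces, five have two, and five have one. The
orientable ones are the first two and one of the last five. Thus
\[
\langle\tr X^4\rangle=\begin{cases}
2N^3+5N^2+5N&\beta=1,\\
8N^3+4N&\beta=2,\\
32N^3-40N^2+20N&\beta=4.
\end{cases}
\]
At $N=1$ all three equal $12$, the fourth moment of a centered real
Gaussian variable of variance $2$, as they must.

\section{Duality for Matrix Integrals}\label{sec:duality}

By Lemmas~\ref{lem:rules} and~\ref{lem:weights}, a gluing contributes $N^f$
to a GOE moment and $(-2)^{e-v}(-2N)^f$ to the corresponding GSE moment.
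The exponent $e-v=\sum_j(\frac j2-1)m_j$ is the same for all gluings in the
sum. So the two moments are related, term by term, by $N\mapsto-2N$ and an
overall factor. For several independent matrices, Wick's formula keeps only
the gluings in which each edge joins two copies of the same matrix. The
multi-matrix GOE--GSE duality of~\cite{BP} therefore follows as well.

Now multiply the whole exponent
$-\frac14\tr X^2+\sum_j\frac{t_j}{2j}\tr X^j$ by $\kappa>0$. Rescaling $X$
shows that the term of $\Gamma$ in~\eqref{eq:main} gains a factor
$\kappa^{v-e}$. For $\beta=1$ and $\kappa=N$ the weight becomes $N^\chi$.
For $\beta=4$ and $\kappa=4N$ it becomes
\[
(4N)^{v-e}\,(-2)^{f+e-v}N^f=(-2N)^\chi,
\]
which is~\eqref{eq:intro}.

\section{Conclusions}\label{sec:conclusions}

The two parts of the substitution $N\mapsto-2N$ have separate algebraic
sources:
\begin{itemize}
\item The factor $2$ is the square root of the matrix size in
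$\Hq\otimes\Hq\cong M_4(\R)$.
\item The sign is forced by an automorphism of order three, which makes
quaternionic weights congruent to real ones modulo $3$.
\end{itemize}
In particular, the weight of a connected graph depends only on the topology
of its surface and the number of faces. This invariance is the key step of
the proof in~\cite{MW}; here it is a consequence of the evaluation.

\end{document}
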